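\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\GL}{GL}
\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\fqbar}{\overline{\mathbb{F}}_q}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\Floorfrac}[2]{\left\lfloor \frac{#1}{#2} \right\rfloor}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{conj}[thm]{Conjecture}

\title[A short proof of the weighted Serre bound]{A short proof of Serre's
bound for weighted projective spaces over a finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

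\begin{abstract}
Nardi and San-Jos\'e determined how many rational zeroes a homogeneous
polynomial of given degree can have on a weighted projective space over a
finite field when one weight equals one, settling a conjecture of Aubry,
Castryck, Ghorpade, Lachaud, O'Sullivan and Ram. We prove their theorem by one
short induction on the number of variables, which rests on counting the roots
of univariate polynomials. It needs no footprint bound and no weight
reduction, and Serre's classical bound comes out as a special case instead of
being assumed. The upper bound we obtain holds for arbitrary weights.
\end{abstract}

\maketitle

\section{Introduction}

Let $\fq$ be a field with $q$ elements, with algebraic closure $\fqbar$, and
let $w=(w_0,\dots,w_m)$ be a tuple of positive integers. The points of the
\emph{weighted projective space} $\PP(w)$ are the classes of nonzero vectors of
$\fqbar^{m+1}$ for the relation
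\[
(Q_0,\dots,Q_m)\sim(\lambda^{w_0}Q_0,\dots,\lambda^{w_m}Q_m),
\qquad \lambda\in\fqbar^*.
\]
A point is \emph{rational} if it is unchanged when its coordinates are raised
to the $q$-th power. Whatever the weights, there are
$p_m:=(q^{m+1}-1)/(q-1)$ rational points. We use the same formula to set
$p_{-1}=0$.

Give the variable $x_i$ degree $w_i$, and let $\fq[x_0,\dots,x_m]^w_d$ be the
span of the monomials of degree $d$. Its elements are called
\emph{homogeneous} of degree $d$. For such a polynomial $f$, let
$V_{\PP(w)}(f)(\fq)$ be the set of its rational zeroes in $\PP(w)$. We are
interested in
\[
e_q(d;w_0,\dots,w_m):=\max\set{\abs{V_{\PP(w)}(f)(\fq)} :
0\neq f\in\fq[x_0,\dots,x_m]^w_d}.
\]
We always number the variables so that
\[
w_1\leq w_2\leq\dots\leq w_m,
\]
and we impose no condition on $w_0$ unless one is stated. The following
prediction is due to Aubry et al.\ \cite{ACGLOR}.

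\begin{conj}\label{conj}
For $w_0=1$ and $d$ a positive multiple of $\lcm(w_1,\dots,w_m)$,
\[
e_q(d;1,w_1,\dots,w_m)=\min\set{p_m,\frac{d}{w_1}q^{m-1}+p_{m-2}}.
\]
\end{conj}

For $w=(1,\dots,1)$, this is the answer that Serre \cite{Serre} and
S{\o}rensen \cite{Sorensen} gave to a question of Tsfasman. Other proofs of that
case appear in \cite{DG,BDG}. Lines and planes were treated in \cite{ACGLOR},
and \c{C}ak{\i}ro\u{g}lu, Nardi and \c{S}ahin \cite{CNS} later dealt with planes
in every degree. Aubry and Perret \cite{AP,APcorr} studied the case
$w_0=w_1=1$. In coding theory, the problem amounts to finding the minimum
distance of weighted projective Reed--Muller codes \cite{ACGLOR,NSJcodes}.

Nardi and San-Jos\'e \cite[Theorem~1.2]{NSJ} settled Conjecture~\ref{conj} in
the following stronger form, which covers all degrees. Our purpose is to give a
short and self-contained proof of it.

\begin{thm}\label{t:main}
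Let $m\geq1$, $d\geq 1$ and $w_0=1$. Then
\[
e_q(d;1,w_1,\dots,w_m)=
\min\set{p_m,\left(\Floorfrac{d-1}{w_1}+1\right)q^{m-1}+p_{m-2}}.
\]
\end{thm}

As far as we know, the proof in \cite{NSJ} is the only earlier one in this
generality. It applies a footprint bound for toric varieties, which calls for
results on the vanishing ideal of the rational points and on its regularity.
The footprint is then minimized over the possible initial monomials. For some
of these monomials the outcome is too weak, and the corresponding polynomials
are transferred to an ordinary projective space by Delorme's weight reduction,
where Serre's bound is invoked.

We count instead the vectors of $\fq^{m+1}$ at which $f$ does not vanish, by
passing from $f$ to its leading coefficient with respect to $x_m$. This step
gives the required estimate unless $f$ has degree exactly $d/w_1$ in $x_m$.
The key observation is that this exception forces $w_1=\dots=w_m$, so that all
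linear changes of the variables $x_1,\dots,x_m$ become available. If $f$ has a
rational zero on $x_0=0$, moving it to $(0:\dots:0:1)$ removes the exception.
If it has none, the hyperplane $x_0=0$ supplies enough non-zeroes to make up
the deficit.

Several ingredients are borrowed. Induction through the leading coefficient is
the usual proof of the Schwartz--Zippel lemma \cite{Schwartz}. The idea of
changing coordinates to avoid unfavourable leading monomials was used on
$\PP^m$ by Beelen, Datta and Ghorpade \cite{BDG}. The special role of the
variables of weight $w_1$ is already visible in \cite[Section~3]{NSJ}, where
the elementary inequality \eqref{eq:exchange} below also appears. The
polynomials attaining the bound are essentially those of \cite{ACGLOR,AP,NSJ}.

Section~\ref{s:prelim} recalls how to pass from rational points to vectors of
$\fq^{m+1}$. Section~\ref{s:proof} contains the induction and the proof of
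Theorem~\ref{t:main}. Section~\ref{s:general} records what the same argument
gives when $w_0\geq2$.

\section{Preliminaries}\label{s:prelim}

We need only one fact about $\PP(w)$. It is well known (see
\cite[\S3]{Perret}, and also \cite{ACGLOR} and \cite[\S2.2]{NSJcodes}), and it
is the reason why there are $p_m$ rational points. We include a proof.

\begin{lem}\label{l:reps}
Each rational point of $\PP(w)$ is represented by exactly $q-1$ vectors of
$\fq^{m+1}$.
\end{lem}

\begin{proof}
Let $Q\in\fqbar^{m+1}$ represent the point. All representatives have the same
zero coordinates, so we may discard these coordinates and their weights, and
assume that every $Q_i$ is nonzero. Let $\gamma$ be the greatest common divisor
of the remaining weights, and put $Q(t):=(t^{w_i/\gamma}Q_i)_i$ for
$t\in\fqbar^*$. Every $t$ is a $\gamma$-th power, so the vectors $Q(t)$ are
exactly the representatives of the point. They are pairwise distinct, because
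the integers $w_i/\gamma$ have greatest common divisor $1$.

Since the point is rational, $(Q_i^q)_i=Q(c)$ for some $c\in\fqbar^*$. Raising
the coordinates of $Q(t)$ to the $q$-th power therefore gives $Q(ct^q)$. Thus
$Q(t)$ has its coordinates in $\fq$ if and only if $ct^{q-1}=1$, and this
equation has exactly $q-1$ solutions in $\fqbar^*$.
\end{proof}

\begin{defn}
For $f\in\fq[x_0,\dots,x_m]$, we write $N_m(f)$ for the number of vectors
$Q\in\fq^{m+1}$ such that $f(Q)\neq0$.
\end{defn}

A homogeneous polynomial $f$ of positive degree vanishes at the origin, so
Lemma~\ref{l:reps} gives
\begin{equation}\label{eq:cone}
\abs{V_{\PP(w)}(f)(\fq)}=p_m-\frac{N_m(f)}{q-1}.
\end{equation}

\section{Proof of the main theorem}\label{s:proof}

The upper bound comes from the next lemma. For the sake of the induction, it
allows $m=0$ and $d=0$. The weight $w_0$ is arbitrary.

\begin{lem}\label{l:key}
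Let $m\geq0$, $d\geq0$ and $1\leq k\leq q$ be integers such that $d\leq kw_i$
for all $1\leq i\leq m$. Then every nonzero $f\in\fq[x_0,\dots,x_m]^w_d$
satisfies
\[
N_m(f)\geq(q-1)(q-k+1)q^{m-1}.
\]
\end{lem}

\begin{proof}
We use induction on $m$, for all $d$ and $k$ at once. If $m=0$, then $f$ is a
nonzero scalar multiple of a power of $x_0$, so $N_0(f)\geq q-1$. This suffices
because $k\geq1$.

Let $m\geq1$. Let $a$ be the largest exponent of $x_m$ in $f$, and let
$g\in\fq[x_0,\dots,x_{m-1}]$ be the coefficient of $x_m^a$. Then $g$ is nonzero
and homogeneous of degree $d-aw_m$. Moreover $a\leq k$, since
\begin{equation}\label{eq:chain}
aw_m\leq d\leq kw_1\leq kw_m.
\end{equation}

\medskip
\noindent\emph{Case 1: $a<k$.}
For $1\leq i\leq m-1$ we have $d-aw_m\leq(k-a)w_i$, so the induction hypothesis
applies to $g$, with $k-a$ in place of $k$. Whenever $Q\in\fq^m$ satisfies
$g(Q)\neq0$, the univariate polynomial $f(Q,x_m)$ has degree $a$, hence at most
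$a$ roots. Therefore
\[
N_m(f)\geq(q-a)N_{m-1}(g)\geq(q-1)(q-a)(q-k+a+1)q^{m-2}.
\]
This proves the claim, because
\begin{equation}\label{eq:exchange}
(q-a)(q-k+a+1)=q(q-k+1)+a(k-1-a)\geq q(q-k+1).
\end{equation}

\medskip
\noindent\emph{Case 2: $a=k$.}
Equality holds throughout \eqref{eq:chain}. Hence $w_1=\dots=w_m$ and
$d=kw_m$, and $g$ is a nonzero constant.
\begin{itemize}
\item Suppose that $f(0,v)=0$ for some nonzero $v\in\fq^m$. Choose
$A\in\GL_m(\fq)$ with last column $v$, and set $\tilde f:=f(x_0,Ax')$, where
$x'$ is the column with entries $x_1,\dots,x_m$. These variables have the same
weight, so $\tilde f$ is a nonzero homogeneous polynomial of degree $d$. Also
$N_m(\tilde f)=N_m(f)$. The only monomial of degree $d$ divisible by $x_m^k$ is
$x_m^k$ itself, and its coefficient in $\tilde f$ is
$\tilde f(0,\dots,0,1)=f(0,v)=0$. Thus Case~1 applies to $\tilde f$.

\item Otherwise, $f$ is nonzero at $q^m-1\geq(q-1)q^{m-1}$ vectors with
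$x_0=0$. In addition, for each of the $(q-1)q^{m-1}$ vectors
$Q=(Q_0,\dots,Q_{m-1})\in\fq^m$ with $Q_0\neq0$, the polynomial $f(Q,x_m)$ has
degree $k$, hence at most $k$ roots. Altogether,
\[
N_m(f)\geq(q-1)q^{m-1}\bigl(1+(q-k)\bigr).\qedhere
\]
\end{itemize}
\end{proof}

It remains to translate the lemma to $\PP(w)$ and to check that it is sharp.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Put
\begin{equation}\label{eq:ks}
k:=\Floorfrac{d-1}{w_1}+1\qquad\text{and}\qquad s:=\min\set{k,q+1},
\end{equation}
so that $(k-1)w_1<d\leq kw_1$. As $p_m=(q+1)q^{m-1}+p_{m-2}$, the value claimed
in the theorem is
\[
sq^{m-1}+p_{m-2}=p_m-(q-s+1)q^{m-1}.
\]
By \eqref{eq:cone}, we must show that the least value of $N_m(f)$ over the
nonzero homogeneous $f$ of degree $d$ is $(q-1)(q-s+1)q^{m-1}$.

To attain this value, take a set $S\subseteq\fq$ with $s-1$ elements and let
\begin{equation}\label{eq:extremal}
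f=x_0^{d-(s-1)w_1}\prod_{\alpha\in S}(x_1-\alpha x_0^{w_1}).
\end{equation}
This polynomial is homogeneous of degree $d$ since $w_0=1$, and the exponent
$d-(s-1)w_1$ is positive. Hence $f(Q)\neq0$ if and only if $Q_0\neq0$ and
$Q_1/Q_0^{w_1}\notin S$. Exactly $(q-1)(q-s+1)q^{m-1}$ vectors
$Q\in\fq^{m+1}$ satisfy these conditions.

No smaller value occurs. If $s=q+1$, the value is $0$ and there is nothing to
prove. Otherwise $s=k\leq q$ and $d\leq kw_1\leq kw_i$ for $1\leq i\leq m$, so
Lemma~\ref{l:key} applies.
\end{proof}

The proof includes the weights $w=(1,\dots,1)$, for which it gives Serre's
bound $dq^{m-1}+p_{m-2}$.

\section{Generalization to $w_0\geq2$}\label{s:general}

The hypothesis $w_0=1$ served only to write down the polynomial
\eqref{eq:extremal}. For $w_0\geq2$, the upper bound is obtained in
\cite[Section~4.2]{NSJ} under the condition that $\gcd(w_0,w_i,q-1)=1$ for
every $i\geq1$. Lemma~\ref{l:key} shows that this condition can be dropped.

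\begin{prop}\label{p:general}
Let $m\geq1$, let $w_0$ be arbitrary, and let $d\geq1$ be the degree of some
monomial. Then
\[
e_q(d;w_0,w_1,\dots,w_m)\leq
\min\set{p_m,\left(\Floorfrac{d-1}{w_1}+1\right)q^{m-1}+p_{m-2}}.
\]
Equality holds if, for some index $j\neq1$, the weight $w_j$ divides both $w_1$
and $d$.
\end{prop}

\begin{proof}
Define $k$ and $s$ by \eqref{eq:ks}. The inequality is trivial for $k\geq q+1$,
and for $k\leq q$ it follows from Lemma~\ref{l:key} and \eqref{eq:cone}. Given
$j$ as in the statement, choose $S\subseteq\fq$ with $s-1$ elements. The
polynomial
\[
f=x_j^{(d-(s-1)w_1)/w_j}\prod_{\alpha\in S}\left(x_1-\alpha x_j^{w_1/w_j}\right)
\]
is homogeneous of degree $d$, and the count made for \eqref{eq:extremal} gives
$N_m(f)=(q-1)(q-s+1)q^{m-1}$. By \eqref{eq:cone}, it attains the bound.
\end{proof}

\begin{ex}
Let $w=(2,2,3,3)$. For $1\leq k\leq q$, Proposition~\ref{p:general} gives
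\[
e_q(2k;2,2,3,3)=kq^2+q+1.
\]
No three of these weights share a factor, so no weight reduction brings this
case back to Theorem~\ref{t:main}. When $q\equiv1\pmod 6$, the coprimality
condition above also fails for every numbering of the variables.
\end{ex}

For general weights the inequality can be strict. For instance,
$e_q(6;2,3)=1$ by \cite[Section~4.1]{NSJ}, whereas
Proposition~\ref{p:general} gives the bound $2$.

\end{document}
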